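\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\inedg}{\mathrm{in}}
\newcommand{\outedg}{\mathrm{out}}
\newcommand{\load}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\eps}{\varepsilon}

\title{Improved Lock-in Bounds for Parallel Rotor-router Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the parallel \emph{rotor-router} model, $k$ tokens move synchronously on a graph, and every node forwards its tokens along its outgoing arcs in round-robin order. After a transient phase, the system locks into a periodic orbit. For a graph with $n$ nodes, $m$ edges and diameter $D$, Chalopin et al.\ (2014) bounded the length of this phase by $O(m^4D^2+mD\log k)$, and gave examples in which it is $\Omega(m^2\log n)$.

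We prove the upper bound
\[
O(mD\log k)+\widetilde O\bigl(m^2\cdot\min\{D,\ \gcd(k,2m),\ \sqrt m\}\bigr),
\]
where $\widetilde O$ hides powers of $\log m$. The first term is necessary for large $k$. The second is optimal up to logarithmic factors when $D$ or $\gcd(k,2m)$ is polylogarithmic, which covers every fixed number of tokens. In general it is within a factor $\widetilde O(\sqrt m)$ of the lower bound. The proof represents the rotor-router as a sorting process on a partially ordered set.
\end{abstract}

\section{Introduction}

Random walks and diffusion spread load over a network using only local rules. The rotor-router is their deterministic counterpart: a node serves its neighbors in a fixed cyclic order instead of choosing one at random. The mechanism was introduced in statistical physics~\cite{PDDK}, and has since been used for load balancing, graph exploration and patrolling.

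A rotor-router system has finitely many states, so it eventually becomes periodic. The periodic regime is highly ordered. The arcs split into closed tours, and every token circulates on one of them~\cite{CDG}. Guarantees that rely on this order, such as regular visits to all edges~\cite{KU}, apply only once the transient phase is over. The length of this phase, called the \emph{stabilization} or \emph{lock-in} time, is therefore a basic parameter of the model. It is known exactly, up to a constant factor, for one token. For several tokens, the known upper and lower bounds differ by a factor of up to about $m^4$. In this work we remove most of this gap.

\subsection{Related Work}

\paragraph{Stabilization.}
Yanovski, Wagner and Bruckstein~\cite{YWB} proved that one token locks into an Eulerian circuit within $2mD$ steps, and this order is tight~\cite{BGH}. The case of $k$ tokens was treated by Chalopin, Das, Gawrychowski, Kosowski, Labourel and Uzna\'nski~\cite{CDG}. They characterized the stable states by \emph{subcycle decompositions} and showed that the period can be superpolynomial. They proved the upper bounds $O(m^4D^2+mD\log k)$ and $O(m^5k^2)$ on the stabilization time, and the lower bound $\Omega(m^2\log n)$ for two tokens. We know of no later improvement of these bounds.

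\paragraph{Load balancing.}
Rabani, Sinclair and Wanka~\cite{RSW} bounded the deviation of rounded diffusion from continuous diffusion by summing gradients of the random walk kernel. Kosowski and Uzna\'nski~\cite{KU} showed that, in a \emph{stable} state, the number of tokens crossing an arc in any time interval is within $\widetilde O(\gcd(k,2m))$ of its mean. Their proof combines a topological argument with sumsets, and does not address the transient phase.

\paragraph{Borrowed techniques.}
Lemmas~\ref{lem:ref} and~\ref{lem:diam} build on the quadratic potentials of~\cite{CDG}. Lemma~\ref{lem:walk} adapts the main lemma of~\cite{KU}, adding control over how often each arc is used. Lemma~\ref{lem:smooth} combines the method of~\cite{RSW} with the entropy method for gradient estimates, as used for example in~\cite{BDKY}. Lemma~\ref{lem:flow} compares the process with a steady flow, in the spirit of $L^1$ contraction for conservation laws~\cite{Kru}.

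\subsection{Our Results}

Our main result, Theorem~\ref{th:main}, bounds the stabilization time of every initial state by
\[
O\Bigl(mD\log k+m^2\min\bigl\{D\log^3m,\ \gcd(k,2m)\log^9m,\ \sqrt m\,\log^6m\bigr\}\Bigr).
\]
For $k$ polynomial in $m$, this lowers the worst-case bound from $O(m^6)$ to $\widetilde O(m^{5/2})$. For every fixed $k$ it gives $\widetilde O(m^2)$, which matches the two-token lower bound of~\cite{CDG} up to logarithmic factors. We also show that $\Omega(m^2)$ steps may be needed on trees of diameter four, and that the term $mD\log k$ cannot be improved for large $k$.

The optimal statement one would hope for is $O(mD\log k)+\widetilde O(m^2)$ for all graphs and all $k$. We do not prove it when both $D$ and $\gcd(k,2m)$ are large.

The proof has three parts. In Section~\ref{sec:sort} we describe the system in a moving frame, in which particles fall through a partially ordered set until none can fall further. In Section~\ref{sec:window} we show that if all activity is confined to a \emph{window} of $W$ sites, then it ends within $\widetilde O(mW)$ steps. In Section~\ref{sec:shrink} we give three ways of shrinking the window, one for each term of the minimum.

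\section{Model and Preliminaries}

Let $G=(V,E)$ be a connected undirected graph with $n$ nodes, $m\ge2$ edges and diameter $D$. Each edge gives two opposite \emph{arcs}. We write $\vec E$ for the set of arcs, $\inedg(v)$ and $\outedg(v)$ for the arcs entering and leaving $v$, and $d_v$ for the degree of $v$. Every node $v$ has a fixed cyclic order on $\outedg(v)$ and a pointer to one of these arcs. There are $k\ge1$ tokens, of which $\load_t(v)$ are at $v$ at time $t$.

Step $t$ leads from time $t$ to time $t+1$. In it, every node sends out all its tokens one by one along its pointer, advancing the pointer after each token. The \emph{state} consists of the pointers and the token counts. A state is \emph{stable} if it occurs again later, and the \emph{stabilization time} $t_s$ is the first time at which the state is stable.

In the upper bound \emph{we assume that $G$ is bipartite}. Otherwise we pass to the bipartite double cover, and give both copies of each node the order, pointer and tokens of the original. This preserves $t_s$ and doubles $m$ and $k$. The cover has diameter at most $2D+1$. Indeed, for any node of $G$, some edge has both ends at the same distance from it, and this edge yields walks of both parities to every other node.

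Put $M=2m$ and $\rho=k/M$, and let $q$ be the least positive even integer with $\rho q\in\Z$. Then $M/q\le\gcd(k,2m)$. Logarithms are natural.

Let $h_t(e)$ be the number of tokens sent along $e$ before time $t$. List $\outedg(v)$ as $f_1,\dots,f_d$ in cyclic order, starting from the initial pointer. Then $h_0=0$, and the integer vector $h_{t+1}$ is determined by
\begin{equation}\label{eq:h}
\sum_{i}h_{t+1}(f_i)=\load_0(v)+\sum_{e\in\inedg(v)}h_t(e),\qquad
h_{t+1}(f_1)\ge\dots\ge h_{t+1}(f_d)\ge h_{t+1}(f_1)-1 .
\end{equation}
Proofs that are not given in the main text are in the Appendix.

\section{Sorting Structure of the Rotor-Router System}\label{sec:sort}

The moving frame comes from a real-valued steady solution of~\eqref{eq:h} in which all inequalities are strict.

\begin{lemma}\label{lem:ref}
There are a permutation $\sigma$ of $\vec E$ that maps each $\inedg(v)$ onto $\outedg(v)$, and vectors $\phi\in\mathbb R^{\vec E}$ and $c\in\Z^{\vec E}$, such that:
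\begin{enumerate}[(i)]
\item $\phi(\sigma e)=\phi(e)+c(e)-\rho$ for every arc $e$, and $\sum_{e\in\inedg(v)}c(e)=\load_0(v)$ for every node $v$;
\item $\phi(f_1)>\dots>\phi(f_d)>\phi(f_1)-1$ at every node;
\item $\max\phi-\min\phi\le D(k+m)+1$.
\end{enumerate}
\end{lemma}

We call the cycles of $\sigma$ \emph{rings} and denote their number by $g$. The length $L$ of a ring is even, and $\rho L\in\Z$ by~(i). Hence $q\mid L$ and
\begin{equation}\label{eq:g}
g\le M/q\le\gcd(k,2m).
\end{equation}

Place a \emph{label} on each arc and let it advance along its ring, so that label $a\in\vec E$ is on the arc $\sigma^ta$ at time $t$. The labels on $\inedg(v)$ at time $t$ \emph{meet} in step $t$, after which they lie on $\outedg(v)$. The \emph{value} of label $a$ is
\[
x_t(a)=h_t(\sigma^ta)-\rho t-\phi(\sigma^ta).
\]

\begin{lemma}\label{lem:rule}
We always have $x_t(a)\in\Z-\phi(a)$, and the values on arcs with a common tail differ by less than $1$. Labels that meet have distinct fractional parts. The step replaces their values by the unique values with the same fractional parts, the same sum, and pairwise differences less than $1$. If $x_t$ is constant for $t\ge T$, then $t_s\le T$.
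\end{lemma}

\begin{proof}
Lemma~\ref{lem:ref}(i) gives $\phi(\sigma^ta)+\rho t\equiv\phi(a)\pmod 1$. Together with~\eqref{eq:h}, it also shows that a meeting preserves the sum. For $i<j$ we have $h_t(f_i)-h_t(f_j)\in\{0,1\}$ and $\phi(f_i)-\phi(f_j)\in(0,1)$. So the values on $\outedg(v)$ differ by nonzero amounts less than $1$. Two solutions would differ by a nonzero integer vector of sum zero. This would change some difference by at least $2$, which proves uniqueness.

If $x_t$ is constant from time $T$ on and $Q$ is the order of $\sigma$, then $h_{T+Q}=h_T+\rho Q$ with $\rho Q\in\Z$. In these $Q$ steps every node receives as many tokens as it sends, and every pointer makes whole turns. So the state at time $T$ recurs.
\end{proof}

The labels form two \emph{classes} of size $m$, according to the side of $G$ that contains the tail of $a$. Different classes never meet. We subtract an integer from all values in each class so that its mean, which is constant in time, lies in $[-\frac12,\frac12]$. This does not affect Lemma~\ref{lem:rule}.

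\begin{definition}
A \emph{site} is a pair $s=(a,\eta)$ with $\eta\in\Z-\phi(a)$, and $\eta$ is its \emph{level}. At time $t$ it holds a \emph{particle} if $\eta\le x_t(a)$. This defines a $0/1$ \emph{configuration} $\chi_t$, which we also treat as a set. The sites of the labels that meet at one node in step $t$ form a \emph{column} of that step. The partial order $s\succ s'$ is the transitive closure of the relation ``$s$ is above $s'$ in some column''. A function $y$ on sites is \emph{settled} if $s\succ s'$ implies $y(s)\le y(s')$.
\end{definition}

The levels in a column are distinct. By Lemma~\ref{lem:rule}, a step \emph{sorts} each of its columns, that is, the particles fall to the lowest sites. We carry out each step as a sequence of \emph{moves}: while two meeting labels have values differing by more than $1$, lower the larger value by $1$ and raise the smaller by $1$. A move takes one particle to a lower empty site of its column. It never increases $\|x\|_\infty$.

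For $q\mid i$, put $\sigma^i(a,\eta)=(\sigma^ia,\eta)$. This permutes the sites, and
\begin{equation}\label{eq:sym}
\sigma^{-i}\text{ maps the columns of step $t$ onto the columns of step $t+i$.}
\end{equation}
In particular, $\sigma^q$ preserves $\succ$. The orbits of labels under $\sigma^q$ are \emph{bundles}, and the orbits of sites are \emph{cells}. We write $|s|$ for the size of the cell of $s$, which is $L/q$ on a ring of length $L$. Distinct sites of a cell have the same level, so they are incomparable.

\begin{definition}
A \emph{profile} is a vector of values $w(a)\in\Z-\phi(a)$ that is constant on bundles and has a settled configuration. For an integer $\Delta\ge1$, its \emph{window} consists of the $W=2\Delta M$ sites $(a,\eta)$ with $w(a)-\Delta<\eta\le w(a)+\Delta$.
\end{definition}

For example, the sites of level at most $0$ form the configuration of a profile $w_0$, and $\|x\|_\infty\le\Delta$ implies $\|x-w_0\|_\infty\le\Delta$. Sorting is monotone and fixes the configurations of $w\pm\Delta$. Hence, once $\|x_t-w\|_\infty\le\Delta$ holds, it holds forever, and all later moves take place inside the window. In this situation we restrict all configurations to the window.

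List the cells of the window by increasing level, breaking ties by a fixed order of the bundles. Lay them out as consecutive intervals of $[0,W]$, with length equal to size. The \emph{position} $\pi(s)$ is the midpoint of the interval of the cell of $s$. A \emph{block} is a union of consecutive cells. We will use two immediate facts:
\begin{itemize}
\item If $s\succ s'$, then $\pi(s)-\pi(s')\ge(|s|+|s'|)/2$.
\item A block of at least two cells, whose positions differ by at most $N$, has at most $2N$ sites.
\end{itemize}
The \emph{cost} of a move from $s$ to $s'$ is $\pi(s)-\pi(s')$. The total cost of all future moves is the total decrease of $\langle\pi,\chi_t\rangle$, so it is at most $W^2$.

The next lemma is our main tool. It says that a site cannot stay fuller than a site below it for long, however distant the two are in the order.

\begin{lemma}\label{lem:flow}
Let $a\succ b$ be sites of a block $B$, and let $L$ be a positive multiple of $q$. Put $a_j=\sigma^{-jL}a$ and $b_j=\sigma^{-jL}b$, and let $U$ be the set of $s\in B$ with $s\succeq b_j$ for some $j$. For every time $t$, every $r\ge1$ and every $I\subseteq\Z_r$, there is $I'\subseteq\Z_r$ with $|I'|=|I|$ such that, for all $\mu\ge1$,
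\[
\sum_{\substack{0\le j<\mu r\\ j\bmod r\in I}}\chi_{t+jL}(a_j)\;-\sum_{\substack{0\le j<\mu r\\ j\bmod r\in I'}}\chi_{t+jL}(b_j)\;\le\;|\chi_t\cap U|+F ,
\]
where $F$ is the number of moves that enter $B$ in the steps $[t,t+\mu rL)$.
\end{lemma}

\begin{proof}
We build an auxiliary process on $U$, whose steps sort the intersection of each column with $U$. Define a map $\Gamma$ on configurations of $U$ as follows: fill $a$, empty $b$, perform the steps $t,\dots,t+L-1$, and apply $\sigma^L$. By~\eqref{eq:sym}, iterating $\Gamma$ describes, up to a shift, the process in which $a_j$ is filled and $b_j$ is emptied at time $t+jL$. The map $\Gamma$ is monotone, so it has a fixed point $\zeta$.

We claim that $\zeta(a)=0$. Otherwise nothing is inserted, and by counting particles nothing is removed, so $\zeta(b)=0$. The process started from $\zeta$ then only sorts, and $\langle\pi,\cdot\rangle$ returns to its initial value every $L$ steps. So no particle ever moves, and $\zeta$ is sorted in every column. A chain of column relations from $a$ to $b$ lies in $U$. This contradicts $\zeta(a)=1$ and $\zeta(b)=0$.

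Now compose $r$ copies of $\Gamma$, but fill $a$ in the $j$-th copy only if $j\in I$. Each modified copy is monotone and maps $\{z\le\zeta\}$ into itself. So the composition has a fixed point $z\le\zeta$. In the process started from $z$, every insertion finds an empty site. By counting particles, exactly $|I|$ of the $r$ attempted removals in a period find a particle. Let $I'$ be the set of their indices.

Run this process next to $\chi$, and track the number of sites of $U$ that are occupied in $\chi$ and empty in the auxiliary process. Initially it is at most $|\chi_t\cap U|$. An insertion lowers it by $\chi(a_j)$, and a successful removal raises it by $\chi(b_j)$. After a step both configurations are sorted in each column, so the step raises it by at most the number of moves entering $U$. These moves come from outside $B$, because $U$ is upward closed in $B$. The tracked number stays nonnegative, which proves the inequality.
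\end{proof}

\section{Stabilization Time of the Rotor-Router System}

\subsection{Stabilization inside a window}\label{sec:window}

Suppose that the process is confined to a window. For a partition $\cP$ of the window into blocks, let $\nu_\cP(t)$ be the $\ell_1$-distance from $\chi_t$ to the nearest configuration that is settled on each block. We first show that blocks can be merged with almost no loss in this distance.

\begin{lemma}\label{lem:merge}
Let $\cP$ refine $\cP'$, and let each block of $\cP'$ be a single cell or have at most $N$ sites. Let $0<\beta\le1/8$ and $\tau\ge4MN/\beta$. Suppose that the moves in the steps $[t,t+\tau)$ have total cost $K$, and that $F$ of them join different blocks of $\cP$. Then
\[
\frac1\tau\sum_{t\le t'<t+\tau}\nu_{\cP'}(t')\le(1+8\beta)\bigl(\nu_\cP(t)+2F\bigr)+\frac{14MK}{\tau}.
\]
\end{lemma}

\begin{proof}
Let $y$ attain $\nu_\cP(t)$, and put $d=\nu_\cP(t)+2F$. A move inside a block of $\cP$ does not increase the distance to $y$, and any other move increases it by at most $2$. So the average $\bar\chi$ of $\chi_{t'}$ over $[t,t+\tau)$ satisfies $\|\bar\chi-y\|_1\le d$.

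Let $\mv(s)$ count the moves in these steps with endpoint $s$, and put $\eps(s)=3M|s|\,\mv(s)/\tau$. Then $\sum_s\eps(s)\le6MK/\tau$. Suppose that $\lambda\le\min\{\tau,M|s|\}$, and sample $\chi(s)$ once in each of the first $\mu=\lfloor\tau/\lambda\rfloor$ periods of length $\lambda$. We claim that
\begin{equation}\label{eq:sample}
\text{the mean of the samples is within $\eps(s)$ of $\bar\chi(s)$.}
\end{equation}
This is clear if $\mv(s)=0$. Otherwise, at most $\mv(s)$ of the $\mu\ge\tau/(2\lambda)$ periods contain a change, and the incomplete last period has weight at most $\lambda/\tau$.

Call a site $b$ \emph{low} if $\bar\chi(b)+\eps(b)\le\frac12$. Set $y'(s)=0$ if $s\succeq b$ for some low $b$ in the same block of $\cP'$, and $y'(s)=1$ otherwise. Then $y'$ is settled on each block of $\cP'$. Since $y'$ is $0/1$-valued, the average we want to bound is at most $d'=\|\bar\chi-y'\|_1$. Put
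\[
e(s)=\bigl(\bar\chi(s)-\eps(s)-\tfrac12\bigr)^+,\qquad Z=\sum_{s:\,y'(s)=0}e(s).
\]
At each site, $|\bar\chi-y'|$ exceeds $\min\{\bar\chi,1-\bar\chi\}$ by at most $2e+2\eps$ if $y'=0$, and by at most $2\eps$ if $y'=1$. Hence
\begin{equation}\label{eq:round}
d'\le d+2Z+12MK/\tau .
\end{equation}

To bound $Z$, fix a block $B$ of $\cP'$ and a ring length $L$. Let $A\subseteq B$ be an orbit of $\sigma^L$ containing a site $a\succ b$, where $b\in B$ is low and lies on a ring of length $L$. Then $B$ is not a single cell, so $|B|\le N$. Apply Lemma~\ref{lem:flow} with $r=|A|$ and $I=\{j:e(a_j)>0\}$. Here $b_j=b$ for all $j$, and $y'$ vanishes on $U$. The period $\lambda=L|A|$ is the least common multiple of the ring lengths of $a$ and $b$, both divisible by $q$. Thus $\lambda\le M\min\{|a|,|b|\}\le\tau$. Dividing by $\mu=\lfloor\tau/\lambda\rfloor$ and using~\eqref{eq:sample}, we get
\[
\sum_{s\in A}e(s)\le\frac{2L|A|}{\tau}\Bigl(\sum_{s\in B}|\chi_t(s)-y'(s)|+F_B\Bigr),
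\]
where $F_B$ counts the moves entering $B$.

Low sites have $e=0$, so every site contributing to $Z$ lies in such an orbit. For fixed $L$, the orbits in $B$ have total size at most $N$. The distinct ring lengths sum to at most $M$. Therefore
\[
Z\le\frac{2MN}{\tau}\bigl(\|\chi_t-y'\|_1+F\bigr)\le\frac\beta2(3d+d'),
\]
where we used $\|\chi_t-y'\|_1\le\|\chi_t-y\|_1+\|y-\bar\chi\|_1+d'\le2d+d'$. Substituting into~\eqref{eq:round} and solving for $d'$ gives the claim.
\end{proof}

\begin{theorem}\label{th:window}
If $\|x_t-w\|_\infty\le\Delta$ for a profile $w$ and an integer $1\le\Delta\le5D$, then $t_s\le t+O(M^2\Delta\log^3M)$.
\end{theorem}

\begin{proof}
Let $\nu(t)\le W$ be the distance from $\chi_t$ to the nearest configuration settled on the whole window. No move increases $\nu$, and there are no moves once $\nu=0$. By Lemma~\ref{lem:rule}, it suffices to halve $\nu$ in $O(MW\log^2W)$ steps. All later configurations are within distance $2\nu(t)$ of $\chi_t$ and have the same number of particles. So the total cost of all future moves is at most $W\nu(t)$.

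Let $\ell=\lceil\log_2W\rceil+1$, and choose $\omega$ uniformly in $[0,2^\ell)$. For $0\le j<\ell$, let $\cP_j$ group the cells according to the interval $[\omega+i2^j,\omega+(i+1)2^j)$ containing their position. Let $\cP_\ell$ have a single block. The blocks of $\cP_0$ are single cells, so $\nu_{\cP_0}=0$. Each block of $\cP_{j+1}$ is a single cell or has at most $2^{j+2}$ sites. A move of cost $r$ joins different blocks of $\cP_j$ with probability at most $r/2^j$.

Put $\tau_j=128\ell M2^j$, and let $T$ be a parameter. Independently of $\omega$, choose $t_0$ uniformly in $[t,t+T)$, and then $t_{j+1}$ uniformly in $[t_j,t_j+\tau_j)$. Each $t_j$ takes any given value with probability at most $1/T$. So the expected cost of the steps $[t_j,t_j+\tau_j)$ is at most $\tau_jW\nu(t)/T$. Lemma~\ref{lem:merge} with $\beta=1/(8\ell)$ yields
\[
\mathbb E\,\nu_{\cP_{j+1}}(t_{j+1})\le\Bigl(1+\frac1\ell\Bigr)\mathbb E\,\nu_{\cP_j}(t_j)+O\Bigl(\frac{\ell MW\nu(t)}{T}\Bigr).
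\]
Hence $\mathbb E\,\nu(t_\ell)=O(\ell^2MW\nu(t)/T)$, which is at most $\nu(t)/2$ for a suitable $T=O(\ell^2MW)$. Since $t_\ell\le t+T+O(\ell MW)$, the theorem follows.
\end{proof}

\subsection{Shrinking the window}\label{sec:shrink}

A first window is provided by diffusion, as in~\cite{CDG}.

\begin{lemma}\label{lem:diam}
After $O(MD\log(kM))$ steps, we have $\|x_t\|_\infty\le5D$.
\end{lemma}

By~\eqref{eq:g}, the number of rings $g$ and the period $q$ cannot both be large. We shrink the window further in each of the two cases.

\paragraph{Few rings.}
Consider walks on $\vec E\times\Z$ with two kinds of transitions. A \emph{ride} on $e$ joins $(e,t)$ and $(\sigma e,t+1)$, in either direction. A \emph{switch} joins $(e,t)$ and $(e',t)$, where $e$ and $e'$ have a common tail.

\begin{lemma}\label{lem:walk}
If the tails of $e$ and $e'$ are on the same side of $G$, then there is a walk from $(e,0)$ to $(e',0)$ with at most $H=O(g\log^3M)$ switches and at most $\kappa=O(\log^3M)$ rides on each arc.
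\end{lemma}

A switch changes the value by less than $1$, and a ride follows one label. If labels kept their values, then $\|x\|_\infty$ would be $O(H)$. They need not keep them, since many cheap moves can add up to a large change. We therefore replace the values by nearby quantities that do not change under cheap moves.

\begin{proposition}\label{prop:rings}
There is a constant $C$ such that, if $\|x_t\|_\infty\le\Delta$ and $Cg\log^4M\le\Delta\le5D$, then $\|x\|_\infty\le\Delta/2$ after $O(gM^2\log^8M)$ further steps.
\end{proposition}

\begin{proof}
The rule of Lemma~\ref{lem:rule} is invariant under negation, so it suffices to bound $\max x$. Put
\[
J=\lceil\log_2(M\Delta)\rceil+1,\qquad K=\Bigl\lfloor\frac{\Delta}{100(H+1)J}\Bigr\rfloor,\qquad R=5K(H+1).
\]
For large $C$ we have $1\le K\le M$. Let $N_t(\theta)$ be the number of particles of level greater than $\theta$, which is nonincreasing in $t$. We show that, for every integer $\theta\ge\Delta/4$ and some $T'=O(gM^2\log^7M)$,
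\begin{equation}\label{eq:half}
N_{t+T'}(\theta+R+2)\le N_t(\theta)/2 .
\end{equation}
Applying this $J$ times, starting from $\theta=\lceil\Delta/4\rceil$, leaves no particle above level $\Delta/2$.

\emph{Groups.} Define positions for all cells, in the same order as before, so that the levels in $(j-1,j]$ fill the interval $[(j-1)M,jM]$. Raising a site by one level then adds $M$ to its position. Let $K'=M/\lceil M/K\rceil\in(K/2,K]$ and $\omega\in[0,K')$. Form blocks according to the intervals $[\omega+iK',\omega+(i+1)K')$. This partition is invariant under raising all levels by one. The labels of a block with at least two cells form a \emph{group}, and every other label is a group by itself. The groups partition the labels and have size at most $2K$.

Call a move \emph{external} if it joins different blocks and starts above level $\theta+1$. The potential $\sum_{s\in\chi}(\pi(s)-\theta M)^+$ never increases, and at time $t$ it is at most $\Delta MN_t(\theta)$. A move of cost $r$ that starts above level $\theta+1$ lowers it by at least $\min\{r,M\}$. For uniformly random $\omega$, such a move is external with probability at most $2\min\{r,M\}/K$. So we can fix $\omega$ for which at most $2\Delta MN_t(\theta)/K$ moves after time $t$ are external.

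\emph{Modified values.} The \emph{index} of a site $s$ is $\lfloor(\pi(s)-\omega)/M\rfloor$. It is constant on blocks, and the level exceeds it by an amount in $(0,2]$. Let $X(a)$ be the maximum of $\theta+1$ and the index of the top particle of $a$. An external move changes two entries of $X$ by at most $1$ each. Any other move either leaves $X$ unchanged or exchanges two consecutive integers between two labels of one group.

In a group with sorted entries $X_1\le\dots\le X_r$, let $(\Psi_j)$ be the least-squares nondecreasing fit to the data $(X_j-j)$. This fit is monotone in the data, preserves their sum, and is equal at $j$ and $j+1$ whenever the data do not increase there~\cite[Chapter~1]{RWD}. Hence $\Psi_j=\Psi_{j+1}$ if $X_{j+1}-X_j\le1$, and $X_j-r\le\Psi_j\le X_j$. Give each label the number $\Psi_j$ corresponding to its entry. A non-external move does not change $\Psi$ at all. Changing one entry by $1$ changes one coordinate of the sorted vector by $1$, and so changes $\Psi$ by $1$ in $\ell_1$-norm. Consequently,
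\begin{equation}\label{eq:var}
\sum_{t'\ge t}\|\Psi_{t'+1}-\Psi_{t'}\|_1\le4\Delta MN_t(\theta)/K .
\end{equation}
Moreover $\tilde x-2K-2\le\Psi\le\tilde x$, where $\tilde x=\max\{x,\theta+1\}$.

\emph{Walks.} Write $\tilde x_{t'}[e]$ for $\tilde x_{t'}$ at the label that is on $e$ at time $t'$. Translate the walk of Lemma~\ref{lem:walk} by $t'$. A switch changes $\Psi$ by at most $2K+3\le5K$. So $\tilde x_{t'}[e]-\tilde x_{t'}[e']$ is at most $R$ plus the total change of $\Psi$ on the rides. Let $t'$ range over $T$ consecutive times, starting $O(M\log^3M)$ steps after $t$, so that no walk visits a time before $t$. By~\eqref{eq:var},
\[
\sum_{t'}\bigl(\tilde x_{t'}[e]-\tilde x_{t'}[e']-R\bigr)^+\le4\kappa\Delta MN_t(\theta)/K .
\]
In each class the mean is at most $\frac12$ and all values are at least $-\Delta$. Since $\theta\ge\Delta/4$ and $\Delta\ge12$, at least a sixth of the class has value at most $\theta+1$. Average over $e'$ and sum over $e$. We find a time $t'$ with
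\[
N_{t'}(\theta+R+2)\le\sum_a\bigl(x_{t'}(a)-\theta-1-R\bigr)^+\le\frac{24\kappa\Delta M^2}{KT}\,N_t(\theta).
\]
Taking $T=\lceil48\kappa M^2\Delta/K\rceil=O(gM^2\log^7M)$ proves~\eqref{eq:half}.
\end{proof}

\paragraph{Short period.}
When $q$ is small, Lemma~\ref{lem:flow} with $L=q$ shows that the densities of cells settle quickly. Call a site \emph{wrong} for a profile $w'$ if its whole cell is occupied while $w'$ leaves it empty, or its whole cell is empty while $w'$ occupies it.

\begin{lemma}\label{lem:density}
Suppose that the process is confined to a window of $W$ sites from time $t$ on, and let $T\ge8W$ be a power of two. There are profiles $w^{(j)}$, for $0\le j<T$, such that the number of sites wrong for $w^{(j)}$ at time $t+jq$ is $O(W^2\log W/T)$ on average over $j$.
\end{lemma}

To pass from densities to individual labels, we use the smoothing effect of diffusion.

\begin{lemma}\label{lem:smooth}
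For every arc $e$ there are probability distributions $f_j$ on $\vec E$ with the following properties. Let $w$ be any profile, and let $u_t(e')$ be the value of $x_t-w$ at the label that is on $e'$ at time $t$. Then, for all $t\ge0$ and $j\ge1$:
\begin{enumerate}[(i)]
\item $|u_{t+j}(e)-\langle f_j,u_t\rangle|\le1+\sqrt{2j\log M}$;
\item $\max f_j\le1/m+\sqrt{2\log M/j}$;
\item $\|f_{j+i}-f_j\|_1\le\sqrt{2M\log M/j}$ whenever $i$ is even and $0\le i\le M\le j$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:period}
There is a constant $C$ with the following property. Let $\|x_t-w\|_\infty\le\Delta$ for a profile $w$ and an integer $\Delta$ with $C\sqrt M\log M\le\Delta\le5D$. Then $\|x-w'\|_\infty\le\Delta/2$ for some profile $w'$ after $O(qM^2\log^2M)$ further steps.
\end{proposition}

\begin{proof}
Let $j_0=\lceil800M\log M\rceil$. For $t'\ge t+j_0$ and even $0\le i\le M$, compare both $u_{t'}(e)$ and $u_{t'+i}(e)$ with $u_{t'-j_0}$. Parts (i) and (iii) of Lemma~\ref{lem:smooth} give, for large $C$,
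\begin{equation}\label{eq:slow}
|u_{t'+i}(e)-u_{t'}(e)|\le\Delta/20+O(\sqrt M\log M)\le\Delta/10 .
\end{equation}

Apply Lemma~\ref{lem:density} from time $t+j_0$, and put $t_j=t+j_0+jq$. For a label $a$ on a ring of length $L$, let $\mv_j(a)$ count the moves involving $a$ in the steps $[t_j,t_j+L)$. A move involving $a$ is counted for at most $L/q$ values of $j$, and $L/q$ is the size of the cells of $a$. Since the total cost is at most $W^2$, the average of $\sum_a\mv_j(a)$ over $j<T$ is at most $2W^2/T$.

In a given bundle, let $a^*$ minimize $\mv_j$. Any label $a$ of the bundle equals $\sigma^ia^*$ with $0\le i<L$ and $q\mid i$. At time $t_j+i$, the label $a^*$ is on the arc that carried $a$ at time $t_j$. Since $w(a)=w(a^*)$, inequality~\eqref{eq:slow} shows that $|x_{t_j}(a)-x_{t_j}(a^*)|\le\Delta/10+\mv_j(a^*)$. So the values in the bundle lie in an interval of length at most $\Delta/5+2\mv_j(a^*)$.

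The distance $|x_{t_j}(a)-w^{(j)}(a)|$ is at most the length of this interval plus the number of wrong sites of $a$. Hence, for some $j$ and $w'=w^{(j)}$,
\[
\sum_a\bigl(|x_{t_j}(a)-w'(a)|-\Delta/5\bigr)^+=O(W^2\log W/T).
\]
For any constant $\delta>0$, a suitable $T=O(M^2\log^2M)$ makes this at most $\delta\Delta^2/\log M$.

Finally, wait $j_1=\lfloor\Delta^2/(200\log M)\rfloor$ more steps, and apply Lemma~\ref{lem:smooth} to $w'$. Part~(ii) gives $\max f_{j_1}=O(\log M/\Delta)$, because $\Delta\le5m$. By part~(i),
\[
\|x_{t_j+j_1}-w'\|_\infty\le\Delta/5+O(\delta\Delta)+1+\Delta/10,
\]
which is at most $\Delta/2$ for small $\delta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every connected graph and every initial state,
\[
t_s=O\Bigl(mD\log k+m^2\min\bigl\{D\log^3m,\ \gcd(k,2m)\log^9m,\ \sqrt m\,\log^6m\bigr\}\Bigr).
\]
\end{theorem}

\begin{proof}
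By Lemma~\ref{lem:diam}, we have $\|x\|_\infty\le5D$ after $O(mD\log k+m^2\log m)$ steps. We bound the remaining time in three ways.
\begin{enumerate}[(a)]
\item Theorem~\ref{th:window} with $w=w_0$ gives $O(m^2D\log^3m)$.
\item Applying Proposition~\ref{prop:rings} $O(\log m)$ times gives $\|x\|_\infty=O(g\log^4m)$. With Theorem~\ref{th:window}, the total is $O(gm^2\log^9m)$.
\item Applying Proposition~\ref{prop:period} $O(\log m)$ times brings $x$ within $O(\sqrt m\log m)$ of a profile. With Theorem~\ref{th:window}, the total is $O(qm^2\log^3m+m^{5/2}\log^4m)$.
\end{enumerate}
The first two terms of the minimum follow from (a), (b) and~\eqref{eq:g}. For the third, use (c) if $q\le\sqrt m\log^3m$. Otherwise $g\le2\sqrt m/\log^3m$ by~\eqref{eq:g}, and we use (b).
\end{proof}

\subsection{Lower bounds}

The examples of~\cite{CDG} with stabilization time $\Omega(m^2\log n)$ have two tokens and large diameter. Part~(i) below is a variant with constant diameter.

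\begin{theorem}
\begin{enumerate}[(i)]
\item For every odd $m\ge5$, there is a tree with $m$ edges and diameter $4$ on which some state with two tokens has $t_s\ge(m-1)^2/2$.
\item For $3\le D\le m/2$ and $k\ge m^6$, there is a tree with $m$ edges and diameter $D$ on which some state with $k$ tokens has $t_s=\Omega(mD\log k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $L=m-1$. Take a path $u_1,v,u_2$, and attach $L/2-1$ leaves to $u_1$ and $L/2$ leaves to $u_2$. Let each $u_i$ serve all its leaves before $v$. Start with both tokens at $v$, and with the pointer of $v$ directed to $u_1$. A token sent to $u_1$ returns after $L$ steps, and a token sent to $u_2$ returns after $L+2$ steps.

The tokens arrive at $v$ alternately, and each is sent back to its own branch, until both arrive at time $L^2/2+L$. Then one token is sent to each branch. So during $[L^2/2,\,L^2/2+2L]$ the node $v$ receives three tokens from $u_1$ and one from $u_2$. From a stable state onwards, two arcs entering a node carry the same number of tokens, up to one, in every time interval~\cite{CDG}. Hence the state at time $L^2/2-1$ is not stable.

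(ii) Take a path with $D-2$ edges, and attach the remaining edges as leaves, split evenly between its ends. Let $\lambda$ be the second largest eigenvalue of the random walk. A test function that is linear along the path and constant on each end star shows that $1-\lambda=O(1/(mD))$. Also $1-\lambda\ge1/(2mD)$~\cite[Lemma~1.9]{Chung}. Let $f$ be an eigenfunction for $\lambda$ with $\|f\|_\infty=1$, and start all tokens at a node where $f=1$.

The load sent along each arc out of $v$ is within $1$ of $\load_t(v)/d_v$. So $Z_t=\sum_vf(v)\load_t(v)$ satisfies $|Z_{t+1}-\lambda Z_t|\le2m$. It follows that $Z_t\ge\lambda^tk-2m/(1-\lambda)$ for all $t$, while $|Z_t|\le2m/(1-\lambda)$ on a periodic orbit. Thus $\lambda^{t_s}k\le8m^2D\le k^{2/3}$, which gives the claim.
\end{proof}

\section{Conclusion}

Apart from an unavoidable diffusive phase of $O(mD\log k)$ steps, parallel rotor-router walks stabilize within $\widetilde O(m^{5/2})$ steps on every graph. The worst-case time is $\widetilde\Theta(m^2)$ when the diameter or $\gcd(k,2m)$ is polylogarithmic.

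Whether $\widetilde O(m^2)$ holds in general remains open. By the proof of Theorem~\ref{th:main}, a counterexample would need many rings and a large diameter. In that regime, our analysis pays for the whole range of values taken on a ring, even if this variation persists in the limit state. Separating it from the variation that has to disappear seems to be the main obstacle. It would also be interesting to determine the correct power of the logarithm, already for two tokens.

\appendix
\begin{center}\large\textbf{APPENDIX}\end{center}

\section{Proofs from Section~\ref{sec:sort}}

\begin{proof}[Proof of Lemma~\ref{lem:ref}]
The affine symmetric group acts on $\mathbb R^d$ by permuting coordinates and adding integer vectors of sum zero. It is generated by the reflections in the hyperplanes $z_i-z_j\in\Z$. Each orbit has exactly one point in $\mathcal A=\{z_1\ge\dots\ge z_d\ge z_1-1\}$~\cite[Chapter~4]{Hum}, which we call the \emph{fold} of the points of that orbit. If $u,u'$ are interior to $\mathcal A$ and $\alpha$ is a group element other than the identity, then
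\begin{equation}\label{eq:fold}
\|u-\alpha u'\|_2>\|u-u'\|_2 .
\end{equation}
Indeed, a point of the orbit of $u'$ outside $\mathcal A$ is separated from $u$ by one of the hyperplanes, and reflecting it brings it closer to $u$. By continuity, folding never increases distances.

Define a map $\mathcal F$ on $\mathbb R^{\vec E}$ as follows. At each node $v$, list the entries on $\inedg(v)$ in a fixed order, add $\load_0(v)$ to the first, fold, and write the result on $f_1,\dots,f_d$. Then $\mathcal F$ is nonexpansive, commutes with adding a constant, and permutes the fractional parts. By~\eqref{eq:h}, $h_{t+1}=\mathcal Fh_t$.

The sequence $h_t-\rho t$ is bounded. To see this, note that over one period of the system all arcs of $\outedg(v)$ carry the same number of tokens. By conservation of tokens, this number is a harmonic function of $v$, so it is constant.

Let $z_0$ have the entries $0,1/M,\dots,(M-1)/M$, and put $z_t=\mathcal F^tz_0$. The vectors $z_t-\rho t$ are bounded and have entries in $\frac1M\Z$, so they are eventually periodic. In the periodic part, $\|z_{t+i}-z_t\|_2$ is periodic and nonincreasing in $t$, hence constant. The fractional parts are distinct, so all folds are interior to $\mathcal A$. By~\eqref{eq:fold}, each node uses the same group element at all times in the periodic part.

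Thus $z_{t+1}(\sigma e)=z_t(e)+c(e)$ for a fixed $\sigma$ and a fixed integer vector $c$ that sums to $\load_0(v)$ on each $\inedg(v)$. The average $\phi$ of $z_t-\rho t$ over one period satisfies (i) and (ii).

For (iii), put $\Phi(v)=\min_{\outedg(v)}\phi$. Consider an edge $uv$ with $\Phi(u)>\Phi(v)$, and let $S=\{y:\Phi(y)\ge\Phi(u)\}$. Summing (i) over the arcs that enter nodes of $S$ gives
\[
\sum_{yz\in\vec E:\ y\in S,\ z\notin S}\bigl(\phi(yz)-\phi(zy)\bigr)=\sum_{y\in S}\bigl(\load_0(y)-\rho d_y\bigr)\le k .
\]
By (ii), each term on the left is at least $\Phi(y)-\Phi(z)-1\ge-1$. Hence $\Phi(u)-\Phi(v)\le k+m$, and (iii) follows.
\end{proof}

\section{Proofs from Section~\ref{sec:shrink}}

\begin{proof}[Proof of Lemma~\ref{lem:diam}]
Let $\Omega$ be the largest difference of two values in one class, and suppose that $\Omega\ge4D$. Join the tails of the two extremal arcs by a shortest path $u_0,v_1,u_1,\dots,v_r,u_r$, where $1\le r\le D/2$. Let $\gamma_i$ be the absolute difference of the values on the arcs $u_{i-1}v_i$ and $u_iv_i$. Values on arcs with a common tail differ by less than $1$, so $\sum_i\gamma_i\ge\Omega-r-1\ge\Omega-D$.

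The outcome of a step does not depend on the order of its moves, and every move decreases $\|x\|_2^2$. At $v_i$, begin with $j=\lfloor\gamma_i/2\rfloor$ moves between these two labels. They decrease $\|x\|_2^2$ by $2j(\gamma_i-j)\ge\gamma_i^2/2-2$. The total decrease in the step is therefore at least
\[
\frac{(\Omega-D)^2}{2r}-2r\ge\frac{\Omega^2}{2D}\ge\frac{\|x\|_2^2}{4MD},
\]
since $\|x\|_\infty\le\Omega+\frac12$. By Lemma~\ref{lem:ref}(iii), $\|x_0\|_2^2$ is polynomial in $k$ and $M$. So $\Omega<4D$ at some time $O(MD\log(kM))$, and from then on $\|x\|_\infty\le5D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Call two rings adjacent if they contain arcs with a common tail. This graph on the rings is connected. Take a spanning tree rooted at a longest ring, of length $L$, and fix an arc $e_0$ of that ring.

We define times $\lambda(e)$ along the tree, starting from $\lambda(e_0)=0$. The root has entry arc $e_0$. Every other ring $C$ has an entry arc $e_C$ that shares its tail with an arc of the parent ring and inherits the time of that arc. For $0<i<|C|$, let $\lambda(\sigma^ie_C)$ be $\lambda(e_C)+i$ if $\lambda(e_C)\le0$, and $\lambda(e_C)+i-|C|$ otherwise. Then $|\lambda|\le L$. Also $\lambda(\sigma e)-\lambda(e)=1$, except at one \emph{exceptional} arc of each ring $C$, where the difference is $1-|C|$. The tree gives a walk from $(e_0,0)$ to $(e,\lambda(e))$ with fewer than $g$ switches and at most one ride on each arc.

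Let $A$ consist of the ring lengths and of the differences $\lambda(e)-\lambda(e')$ for arcs with a common tail. Every $a\in A$ is even and satisfies $|a|\le2L$. There is a walk from $(e_0,0)$ to $(e_0,a)$ with at most $2g$ switches and at most three rides on each arc. Walks can be translated in time and reversed. For the arcs in the statement, $\lambda(e)-\lambda(e')$ is even. So it suffices to write every even integer of absolute value at most $2L$ as a signed sum of $O(\log^3M)$ elements of $A$. Since $L\in A$, it is enough to do so modulo $L$.

Let $\|\cdot\|$ denote the distance to $\Z$, and let $\xi\in\frac1L\Z$. We claim that
\begin{equation}\label{eq:bohr}
\text{if $\|\xi a\|\le0.01$ for all $a\in A$, then $2\xi\in\Z$.}
\end{equation}
Under this hypothesis we can write $\xi\lambda(e)\equiv\theta(u)+\eps(e)\pmod1$, where $u$ is the tail of $e$ and $|\eps(e)|\le0.01$. We can also write $\xi|C|=n_C+r_C$ with $n_C\in\Z$ and $|r_C|\le0.01$. For $e=uv$ on the ring $C$, put $\delta(e)=\xi+\eps(e)-\eps(\sigma e)$, subtracting $r_C$ if $e$ is exceptional. Then $\delta(e)\equiv\theta(v)-\theta(u)\pmod1$, and $\delta$ sums to $n_C$ on $C$.

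So $\delta(uv)+\delta(vu)$ is an integer within $0.06$ of $2\xi$. All elements of $A$ are even, so we may replace $\xi$ by any $\pm\xi+i/2$ with $i\in\Z$, and thus assume $0\le\xi\le0.03$. Then $\delta(uv)+\delta(vu)=0$ on every edge, and hence $\sum_Cn_C=0$. All $n_C$ are nonnegative, and the root has $n_C=\xi L$. Therefore $\xi=0$, proving~\eqref{eq:bohr}.

Let $B\subseteq A$ be a maximal set whose subset sums are distinct modulo $L$. Then $|B|\le\log_2L$. By maximality, every element of $A$ is congruent to a combination of elements of $B$ with coefficients in $\{0,\pm1\}$. If $2\xi\notin\Z$, then~\eqref{eq:bohr} gives $\sum_{b\in B}\|\xi b\|>0.01$, and so $\sum_{b\in B}\|\xi b\|^2\ge10^{-4}/\log_2L$.

Let $X=\sum_{b\in B}X_b\,b$, where the $X_b$ are independent binomial variables with $N$ trials and success probability $\frac12$. For a suitable $N=O(\log^2M)$ and all such $\xi$,
\[
\bigl|\mathbb E\,e^{2\pi i\xi X}\bigr|=\prod_{b\in B}|\cos\pi\xi b|^N\le\exp\Bigl(-N\sum_{b\in B}\|\xi b\|^2\Bigr)\le\frac1L .
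\]
For $\xi\in\{0,\frac12\}$ the expectation equals $1$. By Fourier inversion, $X$ takes every even residue modulo $L$ with positive probability. This gives a representation with at most $N|B|=O(\log^3M)$ terms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let $p_j(s)$ be the fraction of occupied sites in the cell of $s$ at time $t+jq$. For an interval $I$ of $\mu$ indices, let $p_I$ be the average of $p_j$ over $I$, and let $\cost(I)$ be the cost of the corresponding $q\mu$ steps. Let $F_I(s)$ count the moves in these steps from a position greater than $\pi(s)$ to a position at most $\pi(s)$. Then $\sum_sF_I(s)\le2\,\cost(I)$.

Let $a\succ b$. Apply Lemma~\ref{lem:flow} with $L=q$, $r=1$ and index set $\Z_1$ to all the pairs $(\sigma^{iq}a,\sigma^{iq}b)$, and average over $i$. Taking for $B$ the cells from $b$ to $a$, or the whole window, we obtain
\begin{equation}\label{eq:dens}
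p_I(a)-p_I(b)\le\frac1\mu\min\bigl\{2\pi(a)-2\pi(b)+F_I(a),\ W\bigr\}.
\end{equation}

Put $f=p_I-2\pi/\mu$ and $y(b)=\max_{a\succeq b}\bigl(f(a)-F_I(a)/\mu\bigr)$. The function $y$ is settled and constant on cells, and $0\le f-y\le F_I/\mu$ by~\eqref{eq:dens}. Let $I'$ be the next interval of $\mu$ indices, and put $z=p_{I'}-p_I$. No move decreases $\langle y,\chi\rangle$, so $\langle y,z\rangle\ge0$. Also $\langle\pi,z\rangle\ge-\cost(I\cup I')$ and $\|z\|_\infty\le1$. Hence $\langle p_I,z\rangle\ge-4\,\cost(I\cup I')/\mu$, and
\[
\|p_{I'}-p_I\|_2^2\le\|p_{I'}\|_2^2-\|p_I\|_2^2+\frac8\mu\,\cost(I\cup I').
\]
Sum this over all consecutive dyadic intervals of length $\mu$ in $[0,T)$. The norms telescope, and the sum is at most $W+16W^2/\mu$.

Let $\mu_0$ be the power of two in $[4W,8W)$, and let $I(j)$ be the dyadic interval of length $\mu_0$ containing $j$. Differences of dyadic averages at different scales are orthogonal. Summing over the powers of two $\mu<\mu_0$, we get
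\[
\frac1T\sum_{j<T}\|p_j-p_{I(j)}\|_2^2\le\sum_{\mu<\mu_0}\frac{\mu}{2T}\Bigl(W+\frac{16W^2}{\mu}\Bigr)=O\Bigl(\frac{W^2\log W}{T}\Bigr).
\]

Let $w^{(j)}$ occupy a site $b$ of the window exactly when $p_{I(j)}(a)\ge\frac12$ for some $a\succeq b$ in the window. Outside the window, let it agree with $\chi_t$. This configuration is settled and constant on cells, so it defines a profile. On the sites it leaves empty, $p_{I(j)}<\frac12$. On the sites it occupies, $p_{I(j)}\ge\frac14$ by~\eqref{eq:dens}. So every wrong site contributes at least $\frac1{16}$ to $\|p_j-p_{I(j)}\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $P$ be the transition matrix of the simple random walk on $G$, and let $v$ be the tail of $e$. Put $f_j(y)=P^j(v,y)/d_y$, so that $f_{j+1}=Pf_j$. Giving each arc the weight of its tail turns $f_j$ into a distribution on arcs. Let $H_j\in[0,\log M]$ be its entropy.

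Compare the two distributions $P^j(v,y)P^r(y,z)$ and $P^{j+r}(v,z)P^r(z,y)$ on pairs $(y,z)$. By reversibility their ratio is $f_j(y)/f_{j+r}(z)$, so their relative entropy is $H_{j+r}-H_j$. Pinsker's inequality, applied with $r=1$ and then to the $y$-marginals for general $r$, gives
\begin{equation}\label{eq:pinsker}
\Gamma_j:=\sum_{zy\in\vec E}|f_j(y)-f_{j+1}(z)|\le\sqrt{2(H_{j+1}-H_j)},\qquad
\|f_{j+2r}-f_j\|_1\le\sqrt{2(H_{j+r}-H_j)}.
\end{equation}

(i) Both $x_t$ and $w$ vary by less than $1$ on each $\outedg(z)$. So the integer vector $u_t$ varies there by at most $1$. Let $\eps_t(zy)\in[-1,1]$ be the deviation of $u_t(zy)$ from its mean over $\outedg(z)$. Meetings preserve sums, and $\eps_t$ sums to zero on each $\outedg(z)$. Hence
\[
\langle f_i,u_{t+1}\rangle=\sum_{zy\in\vec E}f_i(y)u_t(zy)=\langle f_{i+1},u_t\rangle+\sum_{zy\in\vec E}\bigl(f_i(y)-f_{i+1}(z)\bigr)\eps_t(zy).
\]
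Telescoping gives $|\langle f_0,u_{t+j}\rangle-\langle f_j,u_t\rangle|\le\sum_{i<j}\Gamma_i$. By~\eqref{eq:pinsker} and the Cauchy--Schwarz inequality, this is at most $\sqrt{2j\log M}$. Finally, $\langle f_0,u_{t+j}\rangle$ is within $1$ of $u_{t+j}(e)$.

(ii) Some $i<j$ has $\Gamma_i\le\sqrt{2\log M/j}$. The function $f_i$ is supported on one side of $G$, and its minimum on that side is at most $1/m$. Following a shortest path from a maximum to such a minimum gives $\max f_i\le1/m+\Gamma_i$. Since $f_{i+1}=Pf_i$, the maximum does not increase with $i$.

(iii) Let $i=2r>0$. There are at least $j/M$ disjoint intervals of length $r$ in $[0,j]$. So some $j'\le j$ has $H_{j'+r}-H_{j'}\le M\log M/j$. Apply~\eqref{eq:pinsker} at $j'$, and note that $\|f_{j'+i}-f_{j'}\|_1$ does not increase with $j'$.
\end{proof}

\end{document}
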